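# Eigenvalue clusters of the Landau Hamiltonian with sign-changing δ-potentials supported on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of $\mathsf A_\alpha=(\mathrm i\nabla+\mathbf A)^2+\alpha\delta_\Sigma$ near the Landau levels, where $\Sigma$ is a $C^{1,1}$-curve and $\alpha\in L^\infty(\Sigma)$ is real and may change sign. For a Jordan curve, eigenvalues accumulate to each level from above (below) exactly when $\alpha$ is positive (negative) on a set of positive length. This solves a problem of Behrndt, Exner, Holzmann, and Lotoreichik. We show that the proportions of eigenvalues on the two sides are given by the equilibrium measure, and we extend the asymptotic formula in terms of logarithmic capacity to sign-changing $\alpha$. For $\alpha$ of one sign, the capacity formula holds at any given level if and only if $|\alpha|\,d\sigma$ is regular in the sense of Stahl and Totik. Examples show that the hypotheses cannot be omitted.

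## 1. Introduction

A thin wire in a plane with a perpendicular magnetic field can be described by a Landau Hamiltonian with a potential concentrated on a curve. Fix $B>0$ and put $\mathbf A=\frac B2(-x_2,x_1)^\top$ and $\nabla_{\mathbf A}=\mathrm i\nabla+\mathbf A$. Let $\Sigma$ be the boundary of a bounded $C^{1,1}$-domain, with arc length measure $\sigma$, and let $\alpha\in L^\infty(\Sigma)$ be real. The form
$$
\mathfrak a_\alpha[f]=\|\nabla_{\mathbf A}f\|^2_{L^2(\mathbb R^2)}+\int_\Sigma\alpha|f|^2\,d\sigma,\qquad f\in\mathcal H^1_{\mathbf A}=\{f\in L^2:|\nabla_{\mathbf A}f|\in L^2\},
$$
defines a semibounded self-adjoint operator $\mathsf A_\alpha$. Its essential spectrum consists of the Landau levels $\Lambda_q=B(2q+1)$, $q\in\mathbb N_0$; see [BEHL, Section 4].

We write $\lambda_k^+(q)$ for the eigenvalues in $(\Lambda_q,\Lambda_q+B)$ and $\lambda_k^-(q)$ for those in $(\Lambda_q-B,\Lambda_q)$. They are repeated according to multiplicity and ordered by nonincreasing distance from $\Lambda_q$. We set
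$$
N_\pm(t)=\#\{k:|\lambda_k^\pm(q)-\Lambda_q|>t\},\qquad L(t)=\frac{|\ln t|}{\ln|\ln t|}.
$$

The super-exponential clustering caused by compactly supported potentials of one sign was found in [RW, MR]. Filonov and Pushnitski [FP] connected it with logarithmic capacity. For $q=0$ they expressed the rate through orthogonal polynomials for general nonnegative perturbations. For $q\ge1$ they treated potentials bounded away from zero on a set with Lipschitz boundary, and smooth curves were added in [PR07]. For $\delta$-potentials, Behrndt, Exner, Holzmann, and Lotoreichik proved in [BEHL, Theorem 6.5] that
$$
\lim_{k\to\infty}\big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}=\frac B2\operatorname{Cap}(\Gamma)^2 \tag{1.1}
$$
if $\Gamma=\operatorname{supp}\alpha$ is a $C^\infty$-arc and $\pm\alpha$ is locally uniformly positive in its interior.

For sign-changing $\alpha$ only upper bounds are given in [BEHL], and the existence of accumulation is left there as an open problem. The later results on Landau levels under $\delta$-interactions in [BHLR, BBM] also rest on sign conditions. The closest work on variable signs is [PR11], where Pushnitski and Rozenblum consider bounded potentials whose positive and negative parts live on two domains with disjoint convex hulls. At the lowest level they enclose the counting functions between positive multiples of $L(t)$. They find the constant when a symmetry exchanges the two domains, and ask for its value in general.

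Our first aim is to describe the clusters of $\mathsf A_\alpha$ for sign-changing $\alpha$. Theorem 5.1 bounds $N_\pm(t)$ from both sides for every real $\alpha\in L^\infty(\Sigma)$ and every $q$, and Corollary 5.2 deduces the solution of the problem from [BEHL]. Suppose now that $\Gamma=\operatorname{supp}\alpha$ consists of finitely many arcs and closed curves and that $\alpha\ne0$ a.e. on $\Gamma$. Then the two bounds coincide and give
$$
N_\pm(t)=\big(\omega_\pm+o(1)\big)L(t),\qquad \omega_\pm=\omega_\Gamma(\{\pm\alpha>0\}), \tag{1.2}
$$
as $t\to0$, where $\omega_\Gamma$ is the equilibrium measure of $\Gamma$. No regularity of the sets $\{\pm\alpha>0\}$ is needed. If in addition $\alpha$ changes sign finitely often and $\ln|\alpha|\in L^1(\omega_\Gamma)$, then Theorem 5.3 yields
$$
\lim_{k\to\infty}\Big(k!\,|\lambda_k^\pm(q)-\Lambda_q|^{\omega_\pm}\Big)^{1/k}=\omega_\pm\,\frac B2\operatorname{Cap}(\Gamma)^2 \tag{1.3}
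$$
whenever $\omega_\pm>0$. Formula (1.1) is the case $\omega_\pm=1$.

Our second aim is to find the exact range of validity of (1.1). In Theorem 5.4 we let $\alpha$ be any function of one sign, with arbitrary support, and prove that (1.1) holds if and only if $|\alpha|\sigma$ is a regular measure. For $q=0$ this is essentially contained in [FP]. For $q\ge1$ the eigenfunctions of $\mathsf A_0$ are no longer weighted holomorphic functions, and we use Wronskians to return to polynomials.

It is natural to ask whether (1.2) and (1.3) hold for all $\alpha$. Proposition 5.6 shows that they do not. The general bounds of Theorem 5.1 are attained, and for $|\alpha|=1$ our condition on the set $\{\alpha>0\}$ is sharp. We do not obtain a necessary and sufficient condition for (1.3) when $\alpha$ changes sign.

### Organization of the paper

Section 2 collects facts from potential theory and reduces the problem to Toeplitz-type operators. Section 3 contains a Szegő-type estimate for polynomials on curves. The Toeplitz-type operators are analysed in Section 4, and the main results are stated and proved in Section 5. A technical lemma on Wronskians is proved in Appendix A.

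## 2. Preliminaries

We identify $\mathbb R^2$ with $\mathbb C$ and fix $q\in\mathbb N_0$. The dilation $x\mapsto\sqrt{B/2}\,x$ turns the field strength into $2$. It multiplies capacities by $\sqrt{B/2}$, and it multiplies $\alpha$ and the eigenvalues by constants. Hence **we assume $B=2$ in all proofs**.

The space of polynomials of degree less than $n$ is $\mathcal P_n$. We write $\|\cdot\|_E$ for the supremum norm on a set $E$ and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. The closed $\varrho$-neighbourhood of $E$ is $E_\varrho$, and $V(x)=\prod_{i<j}(x_j-x_i)$ is the Vandermonde determinant. Positive constants $c,C$ may change from line to line.

### 2.1. Capacity and equilibrium measure

The following facts can be found in [Ra]. Let $K$ be compact with $\operatorname{Cap}(K)>0$. Let $\Omega_K$ be the unbounded component of its complement and $\partial_eK=\partial\Omega_K$. The equilibrium measure $\omega_K$ minimizes $I(\nu)=-\iint\ln|x-y|\,d\nu\,d\nu$ among probability measures on $K$. It is the harmonic measure of $\Omega_K$ at infinity and is carried by $\partial_eK$. The Green function
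$$
g_K(z)=\int\ln|z-\zeta|\,d\omega_K(\zeta)-\ln\operatorname{Cap}(K)\ge0
$$
enters the Bernstein–Walsh inequality $|p|\le\|p\|_Ke^{ng_K}$, valid for $\deg p\le n$.

The monic Chebyshev polynomials $t_n$ of $K$ have their zeros in the convex hull of $K$. As $n\to\infty$ and $\varrho\to0$, each of
$$
\|t_n\|_K^{1/n},\qquad \max_{x\in K^n}|V(x)|^{2/n^2},\qquad \operatorname{Cap}(K_\varrho)
$$
tends to $\operatorname{Cap}(K)$.

**Definition 2.1.** Let $\mu\ge0$ be a finite measure with compact support $\Gamma$ of positive capacity. Let $M_n$ be the minimum of $\|p\|_\mu^2$ over monic polynomials of degree $n$. Then $\mu$ is *regular* if $M_n^{1/n}\to\operatorname{Cap}(\Gamma)^2$.

We use two results of Stahl and Totik. If $d\mu/d\omega_\Gamma>0$ holds $\omega_\Gamma$-a.e., then $\mu$ is regular [ST, Theorem 4.1.1]. If $\mu$ is regular, $U$ is compact, and $p_n\neq 0$ are polynomials of degree at most $n$, then by [ST, Theorem 3.2.1]
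$$
\limsup_{n\to\infty}\big(\|p_n\|_U/\|p_n\|_\mu\big)^{1/n}\le\exp\big(\sup\nolimits_Ug_\Gamma\big). \tag{2.1}
$$

**Definition 2.2.** A nonempty set $K\subset\Sigma$ is *admissible* if it is a finite disjoint union of closed arcs of positive length and components of $\Sigma$. For admissible $K$, a Borel set $S\subset K$ and $0<h<1$ we put
$$
\mathsf m_S(h)=\inf\Big\{\int|\chi_S-f|\,d\omega_K:\ f\colon\mathbb C\to[0,1],\ \operatorname{Lip}f\le1/h\Big\}.
$$

The set $\Sigma$ itself is admissible. For admissible $K$, the set $\partial_eK$ is the union of those components of $K$ which are not enclosed by another one. Since Lipschitz functions are dense in $L^1(\omega_K)$, we always have $\mathsf m_S(h)\to0$ as $h\to0$.

**Lemma 2.3.** *Let $K$ be admissible and $\omega=\omega_K$. Then the following holds.*

(i) *Every disc of radius $h$ has $\omega$-measure at most $C\sqrt h$. In particular, $\mathsf m_S(h)=O(\sqrt h)$ if $S$ is a finite union of arcs.*

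(ii) *On $\partial_eK$ one has $\omega=\rho\sigma$ with $\rho\ge c>0$ and $\ln\rho\in L^1(\omega)$. If $K=\Sigma$, then $\rho$ is bounded.*

(iii) *$\|p\|_K^2\le Cn\|p\|_\omega^2$ for all $p\in\mathcal P_n$.*

*Proof.* (i) On a component $K'$ of $\partial_eK$ we have $\omega\le\omega_{K'}$. So the first claim follows from Beurling's projection theorem [GM, Section III.9]. For the second take $f=(1-\operatorname{dist}(\cdot,S)/h)_+$.

(ii) The function $g=g_K$ is continuous, vanishes on $K$, and satisfies $\Delta g=2\pi\omega$. The endpoints of the arcs carry no mass by (i). Away from them $g$ is $C^1$ up to each side of the curve by Kellogg's theorem, and $2\pi\rho$ is the sum of the two one-sided normal derivatives.

The curve $\Sigma$ has tangent discs of a fixed radius on both sides. At every point of $\partial_eK$ one of them lies in $\Omega_K$, with centre in a fixed compact subset of $\Omega_K$. Hopf's lemma in this disc gives $\rho\ge c$.

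Let $d(x)$ be the distance from $x$ to the set of endpoints, truncated at a small constant. On either side of $\Sigma$ in $\{|z-x|<d(x)/2\}$ we have $g(z)\le C\ln(8|z-a|/d(x))$ by the maximum principle, where $a$ is the centre of the tangent disc of radius $d(x)/8$ on the other side. Hence $\rho\le C/d$. So $\rho$ is bounded if there are no endpoints, and in general $\omega(\rho>s)\le Cs^{-1/2}$ by (i).

(iii) Let $u$ be the bounded harmonic function in $\Omega_K$ with boundary values $|p|^2$. Then $u(\infty)=\|p\|_\omega^2$, and $|p|^2e^{-2ng}\le u$ by subharmonicity.

Let $\Psi$ map $\{|\zeta|>1\}$ conformally onto $\Omega_{K'}$ with $\Psi(\infty)=\infty$, where $K'$ is a component of $\partial_eK$. Fix $r>0$ such that $\Psi(\{1<|\zeta|<1+3r\})\subset\Omega_K$. By Harnack's inequality, $u\circ\Psi\le Cu(\infty)$ on $|\zeta|=1+r$. Harnack's inequality in the discs of radius $r$ centred on this circle then gives $u\circ\Psi\le Cn\,u(\infty)$ on $|\zeta|=1+r/n$. On the latter circle $g\circ\Psi\le\ln|\zeta|\le r/n$.

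Thus $|p|^2\le Cn\|p\|^2_\omega$ on finitely many curves which together enclose $K$. The maximum principle finishes the proof. ∎

### 2.2. Toeplitz-type operators

Let $\mathcal F$ be the Fock space of entire functions with $\|F\|_{\mathcal F}^2=\pi^{-1}\int_{\mathbb C}|F|^2e^{-|z|^2}\,dx<\infty$. Put
$$
D_qF=(\partial_z-\bar z)^qF=\sum_{j=0}^q\binom qj(-\bar z)^{q-j}F^{(j)},\qquad w(z)=\frac{e^{-|z|^2}}{\pi q!}.
$$
The map $F\mapsto w^{1/2}D_qF$ is unitary from $\mathcal F$ onto $\ker(\mathsf A_0-\Lambda_q)$; see [FP, PR07].

For a finite real measure $\mu$ with compact support, let $T_q(\mu)$ be the compact self-adjoint operator in $\mathcal F$ with the form
$$
\mathfrak t_\mu[F]=\int|D_qF|^2\,d\mu .
$$
We denote by $n_\pm(t,\mu)$ the number of eigenvalues of $\pm T_q(\mu)$ greater than $t$.

Recall that $|F(z)|\le e^{|z|^2/2}\|F\|_{\mathcal F}$. For $|y_0|,\dots,|y_n|\le R$, Cauchy's formula on the circle of radius $R+\sqrt{n+1}$ therefore bounds the divided differences:
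$$
|F[y_0,\dots,y_n]|\le e^{C_R\sqrt{n+1}}\,(n!)^{-1/2}\|F\|_{\mathcal F}. \tag{2.2}
$$
The next lemma is a variant of estimates in [Pa, FP].

**Lemma 2.4.** *Let $K$ be compact with $\gamma=\operatorname{Cap}(K)>0$, and put $\tau_n=\gamma^{2n}/n!$. For each $\varepsilon>0$ and all large $n$ the following holds.*

(i) *$\tau_n\|F\|_{\mathcal F}^2\le e^{\varepsilon n}\|F\|_K^2$ for $F\in\mathcal P_n$.*

(ii) *There is a bounded projection $J_n$ of $\mathcal F$ onto $\mathcal P_n$ such that $\|D_q(F-J_nF)\|_K^2\le e^{\varepsilon n}\tau_n\|F\|_{\mathcal F}^2$.*

*Proof.* (i) If $K\subset\{|z|\le R\}$, the Bernstein–Walsh inequality gives $|F(z)|\le\gamma^{-n}(|z|+R)^n\|F\|_K$. For every $\eta>0$ we have $(|z|+R)^{2n}\le(1+\eta)^{2n}|z|^{2n}+C_\eta^n$. Integrate this against $\pi^{-1}e^{-|z|^2}$.

(ii) Let $J_nF$ be the Hermite interpolant of $F$ at the zeros $y_1,\dots,y_n$ of the Chebyshev polynomial $t_n$ of $K_\varrho$. Then $(F-J_nF)(z)=t_n(z)F[z,y_1,\dots,y_n]$. By (2.2) and Cauchy's estimates,
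$$
\|D_q(F-J_nF)\|_K^2\le e^{o(n)}\operatorname{Cap}(K_\varrho)^{2n}(n!)^{-1}\|F\|^2_{\mathcal F}.
$$
It remains to take $\varrho$ small. ∎

### 2.3. Reduction to Toeplitz-type operators

The following reduction is of a well-known type; cf. [RW, PR07, PR11, BEHL].

**Proposition 2.5.** *Let $\mu_1=w(\alpha-\frac14|\alpha|)\sigma$ and $\mu_2=w(\alpha+\frac14|\alpha|)\sigma$. For $0<t<1$ one has*
$$
n_+(t,\mu_1)-C\le N_+(t)\le n_+(t,\mu_2)+C,\qquad n_-(t,\mu_2)-C\le N_-(t)\le n_-(t,\mu_1)+C.
$$

*Proof.* We begin with a monotonicity property. Let $X\le Y$ be bounded and self-adjoint with $Y-X$ compact, and let $(\Lambda,b+\eta]$, $\eta>0$, be free of essential spectrum. Write $Y-X=R_1+R_2$ with $0\le R_1\le\eta$ and $R_2$ of finite rank. Let $\Lambda<a<b$, and let $f\ne0$ belong to $\ker R_2$ and to the spectral subspace of $X$ for $(a,b)$. Then
$$
\big\|\big(Y-\tfrac{a+b+\eta}2\big)f\big\|<\tfrac{b+\eta-a}2\|f\|.
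$$
Hence the number of eigenvalues of $X$ in $(a,b)$ exceeds that of $Y$ by at most a constant independent of $a$. Applied to $-Y\le-X$, this gives the reverse inequality to the left of $\Lambda$.

Now decompose $f\in\mathcal H^1_{\mathbf A}$ as $u+v$ with $u\in\ker(\mathsf A_0-\Lambda_q)$ and $v$ orthogonal to this space. The inequality $2|u\bar v|\le\frac14|u|^2+4|v|^2$ shows that $H_1\le\mathsf A_\alpha\le H_2$ in the form sense, where
$$
H_j\cong\big(\Lambda_q+T_q(\mu_j)\big)\oplus Z_j .
$$
Here $Z_1$ and $Z_2$ correspond to the forms $\mathfrak a_0[v]+\int(\alpha\mp4|\alpha|)|v|^2d\sigma$.

The trace map $\mathcal H^1_{\mathbf A}\to L^2(\Sigma)$ is compact. Therefore all resolvent differences are compact, and $Z_j$ has only finitely many eigenvalues in $[\Lambda_q-B,\Lambda_q+B]$. Apply the monotonicity property to the resolvents of $H_1$, $\mathsf A_\alpha$, $H_2$ at a negative point below their spectra. ∎

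## 3. A Szegő-type estimate for polynomials on curves

In this section $K$ is admissible, $\omega=\omega_K$, and $n\ge2$. Let $\Pi_n$ be the orthogonal projection of $L^2(\omega)$ onto $\mathcal P_n$, and let $\kappa_n(x,y)$ be its kernel. By Lemma 2.3(iii), $|\kappa_n|\le Cn$ on $K\times K$. So the probability measure $\nu_n=n^{-1}\kappa_n(x,x)\,\omega$ satisfies
$$
\nu_n\le C\omega. \tag{3.1}
$$

We need the distribution of the eigenvalues of $\Pi_nb\Pi_n$. For continuous $b$ its limit is known in great generality; see [GS] and, for Bernstein–Markov measures, [Fi]. We follow the classical method of comparing the traces of an operator and its square, but we need discontinuous symbols and a remainder estimate.

**Lemma 3.1.** *Let $f\colon\mathbb C\to[0,1]$ with $\operatorname{Lip}f\le1/h$, $0<h<1$. Then*
$$
\|[\Pi_n,f]\|_{\rm HS}\le\frac Ch,\qquad\Big|\int f\,d(\nu_n-\omega)\Big|\le\frac Ch\sqrt{\frac{\ln n}n}.
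$$

*Proof.* The commutator has the kernel $(f(y)-f(x))\kappa_n(x,y)$, so $\|[\Pi_n,f]\|_{\rm HS}\le h^{-1}\|[\Pi_n,z]\|_{\rm HS}$. The two off-diagonal blocks of $z$ have the same Hilbert–Schmidt norm, since
$$
\|(1-\Pi_n)\bar z\Pi_n\|^2_{\rm HS}=\operatorname{tr}\Pi_n|z|^2\Pi_n-\|\Pi_nz\Pi_n\|^2_{\rm HS}=\|(1-\Pi_n)z\Pi_n\|^2_{\rm HS}.
$$
The last operator has rank one and norm at most $\|z\|_K$. This proves the first bound.

For the second, let $\mathbb P$ be the probability measure on $K^n$ proportional to $|V|^2\omega^{\otimes n}$. Its density is an increasing function of $\ln|V|^2$, and therefore
$$
\int\ln|V|^2\,d\mathbb P\ge\int\ln|V|^2\,d\omega^{\otimes n}=-n(n-1)I(\omega).
$$
The two-point correlation function of $\mathbb P$ is $\kappa_n(x,x)\kappa_n(y,y)-|\kappa_n(x,y)|^2$. So the left-hand side equals
$$
-n^2I(\nu_n)+\iint\ln\frac1{|x-y|}\,|\kappa_n(x,y)|^2\,d\omega\,d\omega .
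$$
In the double integral, the region $|x-y|\ge n^{-4}$ contributes at most $4n\ln n$, because $\iint|\kappa_n|^2=n$. The rest contributes $O(\ln n)$, by $|\kappa_n|\le Cn$ and Lemma 2.3(i). As the potential of $\omega$ is constant on $K$, we obtain
$$
I(\nu_n-\omega)=I(\nu_n)-I(\omega)\le C\,\frac{\ln n}n .
$$
For compactly supported Lipschitz functions $\phi$ one has the standard energy inequality $|\int\phi\,d(\nu_n-\omega)|^2\le(2\pi)^{-1}\|\nabla\phi\|^2_{L^2}\,I(\nu_n-\omega)$; cf. [La, Chapter I]. Apply it to the product of $f$ with a fixed cut-off function equal to one on $K$. ∎

For real $b\in L^\infty(\omega)$, let $d_n(\delta,b)$ be the largest dimension of a subspace of $\mathcal P_n$ on which $\int b|p|^2d\omega\ge\delta\|p\|^2_\omega$.

**Proposition 3.2.** *Let $S=\{b>0\}$ and $0<\delta<1$. Then*
$$
\frac{d_n(\delta,b)}n\ge\omega(S)-C\Big(\frac{\mathsf m_S(n^{-1/4})+n^{-1/5}}\delta+\omega(0<b<4\delta)\Big),
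$$
*where $C$ depends only on $K$ and on an upper bound for $\|b\|_\infty$.*

*Proof.* Put $r=\mathsf m_S(n^{-1/4})+n^{-1/5}$. Choose $f$ as in Definition 2.2 with $h=n^{-1/4}$ and $\int|\chi_S-f|\,d\omega\le r$. Let $X=\Pi_n\chi_S\Pi_n$. By (3.1) and Lemma 3.1,
$$
\operatorname{tr}X=n\nu_n(S)\ge n\omega(S)-Cnr
$$
and
$$
\operatorname{tr}(X-X^2)=\|(1-\Pi_n)\chi_S\Pi_n\|^2_{\rm HS}\le2\|(\chi_S-f)\Pi_n\|^2_{\rm HS}+2\|[\Pi_n,f]\|^2_{\rm HS}\le Cnr .
$$

Let $\delta'=\delta/(4+\|b\|_\infty)$. An eigenvalue $x<1-\delta'$ of $X$ satisfies $x\le x(1-x)/\delta'$. Hence at least $n\omega(S)-Cnr/\delta$ eigenvalues lie in $[1-\delta',1]$. On the span of the corresponding eigenvectors we have $\int_{K\setminus S}|p|^2d\omega\le\delta'\|p\|^2_\omega$.

Next let $E=\{0<b<4\delta\}$. By (3.1), $\operatorname{tr}\Pi_n\chi_E\Pi_n\le Cn\omega(E)$. So $\int_E|p|^2d\omega\le\frac12\|p\|_\omega^2$ on a subspace of codimension at most $Cn\omega(E)$. On the intersection of the two subspaces,
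$$
\int b|p|^2d\omega\ge\Big(4\delta\big(\tfrac12-\delta'\big)-\|b\|_\infty\delta'\Big)\|p\|^2_\omega\ge\delta\|p\|_\omega^2 .\qquad∎
$$

## 4. Estimates and asymptotics for the eigenvalues of $T_q(\mu)$

### 4.1. Sign-changing densities on curves

Let $K$ be admissible, and let $\omega$, $\rho$, $\tau_n$ be as in Lemmas 2.3 and 2.4. We consider $\mu=\beta\sigma$, where $\beta\in L^\infty(\Sigma)$ is real and vanishes outside $K$. On $\partial_eK$ we then have $\mu=b\omega$ with the bounded function $b=\beta/\rho$.

We first replace $D_qF$ by $F^{(q)}$. This is a quantitative form of an argument in [FP].

**Lemma 4.1.** *For $0<h<1$ there is a subspace $\mathcal Z_h\subset\mathcal F$ of codimension at most $C/h$ such that, for $F\in\mathcal Z_h$ and $p=F^{(q)}$,*
$$
\Big|\mathfrak t_\mu[F]-\int b|p|^2d\omega\Big|\le C\sqrt h\,\|p\|_\omega^2,\qquad\mathfrak t_{|\mu|}[F]\le C\|p\|^2_\omega,\qquad\|F\|_K\le\|p\|_K .
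$$

*Proof.* Choose at most $C/h$ points such that every point of $K$ is joined to one of them by an arc in $K$ of length at most $h$. Let $\mathcal Z_h$ consist of those $F$ for which $F,F',\dots,F^{(q)}$ vanish at all these points. On every component of $K$ we then have $\max|F^{(j)}|\le h\max|F^{(j+1)}|$ for $j\le q$. This gives the last claim.

If $q\ge1$, the Cauchy–Schwarz inequality and $\rho\ge c$ give $|F^{(q-1)}|\le C\sqrt h\|p\|_\omega$ on $\partial_eK$. Hence $|D_qF-p|\le C\sqrt h\|p\|_\omega$ on $\partial_eK$; for $q=0$ this is trivial.

Every other component of $K$ is enclosed by a closed curve in $\partial_eK$. There Cauchy's formula gives $|F^{(q+1)}|\le C\|p\|_\omega$, and so $|D_qF|\le Ch\|p\|_\omega$. The first two claims follow. ∎

The idea of obtaining the upper bound below from a subspace of the opposite sign is taken from [PR11].

**Proposition 4.2.** *Let $\varepsilon>0$. For all large $n$ and all $\delta\in[1/n,1)$ one has*
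$$
n_\pm(e^{-\varepsilon n}\tau_n,\mu)\ge d_n(\delta,\pm b)-C\delta^{-2},\qquad n_\pm(e^{\varepsilon n}\tau_n,\mu)\le n-d_n(\delta,\mp b)+C\delta^{-2}.
$$

*Proof.* Take subspaces of $\mathcal P_n$ which realize $d_n(\delta,\pm b)$. Let $\mathcal L_\pm$ be the set of all $F\in\mathcal P_{n+q}\cap\mathcal Z_h$ for which $F^{(q)}$ lies in the respective subspace, where $h=c\delta^2$ with $c$ small. Then $\dim\mathcal L_\pm\ge d_n(\delta,\pm b)-C\delta^{-2}$, and by Lemma 4.1
$$
\pm\mathfrak t_\mu[F]\ge\frac\delta2\|F^{(q)}\|^2_\omega\ge c\delta\,\mathfrak t_{|\mu|}[F],\qquad F\in\mathcal L_\pm. \tag{4.1}
$$
Lemmas 4.1 and 2.3(iii) then give $\pm\mathfrak t_\mu[F]\ge cn^{-2}\|F\|_K^2$ on $\mathcal L_\pm$. Since $\tau_{n+q}=e^{o(n)}\tau_n$, Lemma 2.4(i) and the min-max principle prove the first inequality.

For the second, consider all $F\in\mathcal F$ with $f=J_{n+q}F\in\mathcal L_\mp$. They form a closed subspace of codimension $n+q-\dim\mathcal L_\mp$. With $G=F-f$, we get from (4.1)
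$$
\pm\mathfrak t_\mu[F]\le-c\delta\,\mathfrak t_{|\mu|}[f]+2\big(\mathfrak t_{|\mu|}[f]\,\mathfrak t_{|\mu|}[G]\big)^{1/2}+\mathfrak t_{|\mu|}[G]\le\frac C\delta\,\mathfrak t_{|\mu|}[G].
$$
By Lemma 2.4(ii), applied with $\varepsilon/2$, the right-hand side is at most $e^{\varepsilon n}\tau_n\|F\|^2_{\mathcal F}$ for large $n$. The min-max principle gives the claim. ∎

### 4.2. Nonnegative measures

In this subsection $\mu$ need not be carried by a curve. We use the following quantitative form of the fact that linearly independent functions have a nonzero Wronskian $W(F_0,\dots,F_q)=\det(F_i^{(l)})_{i,l=0}^q$. It is proved in Appendix A.

**Lemma 4.3.** *Put $A=5^{q+1}+1$. There is a constant $C_q$ with the following property. Let $F_0,\dots,F_q$ be entire and bounded by $M\ge2$ on $\{|z|\le A\}$. Let $z_0,\dots,z_q$ be points of the closed unit disc with $F_i(z_i)=1$ and $F_i(z_l)=0$ for $l<i$. Then*
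$$
\max_{|z|\le A}|W(F_0,\dots,F_q)|\ge M^{-C_q}.
$$

**Theorem 4.4.** *Let $\mu\ge0$ be a finite measure whose support $\Gamma$ is compact with $\gamma=\operatorname{Cap}(\Gamma)>0$. Let $s_1\ge s_2\ge\dots$ be the eigenvalues of $T_q(\mu)$. Then $(k!\,s_k)^{1/k}\to\gamma^2$ if and only if $\mu$ is regular.*

*Proof.* Lemma 2.4(ii), restricted to $\ker J_n$, shows that $\limsup(k!\,s_k)^{1/k}\le\gamma^2$ for every $\mu$.

*Sufficiency.* Let $\mu$ be regular. By Ancona's theorem [An], $\partial_e\Gamma$ contains compact sets $E$ whose Green function $g_E$ is continuous and vanishes on $E$, and whose capacity is arbitrarily close to $\gamma$. Fix such a set $E$ and $\varepsilon>0$. We claim that there is an integer $m$ such that, for large $n$, no subspace $\mathcal W\subset\mathcal P_n$ of dimension $m$ satisfies
$$
\|D_qF\|_\mu\le e^{-\varepsilon n}\|F\|_E\quad\text{for all }F\in\mathcal W. \tag{4.2}
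$$
By the min-max principle, $\mathfrak t_\mu[F]\le s_{n-m+1}\|F\|^2_{\mathcal F}$ on some $m$-dimensional subspace of $\mathcal P_n$. The claim and Lemma 2.4(i) for $E$ thus give
$$
s_{n-m+1}\ge e^{-3\varepsilon n}\operatorname{Cap}(E)^{2n}/n!,
$$
which implies the required lower bound.

To prove the claim, fix $\eta>0$ with $(C_q+q+4)\eta<\varepsilon$. By the Walsh–Lebesgue theorem [Ra, Section 6.3], every continuous real function on $\partial_e\Gamma$ is a uniform limit of real parts of polynomials. Exponentiating such a polynomial and truncating the Taylor series, we find a polynomial $Q$ with
$$
\big|\ln|Q|+qg_E\big|\le\eta\quad\text{on }\partial_e\Gamma .
$$
As $\ln|Q|+qg_E$ is subharmonic, $|Q|e^{qg_E}\le e^\eta$ on all of $\Gamma$.

Let $d=\deg Q+q+1$. Choose $r\le1$ so small that $d\,g_E\le\eta$ and $|Q|\ge e^{-2\eta}$ on $U=E_{Ar}$. Cover $E$ by $N$ discs of radius $r$ with centres in $E$, and put $m=qN+1$.

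Suppose that $\mathcal W$ satisfies (4.2). Choose successively $F_i\in\mathcal W$ and $z_i\in E$, $i=1,\dots,m$, such that $F_i$ vanishes at $z_1,\dots,z_{i-1}$ and $F_i(z_i)=\|F_i\|_E=1$. One of the discs contains $q+1$ of the points. We keep only these, renumber them $0,\dots,q$ in the same order, and write $W=W(F_0,\dots,F_q)$.

By the Bernstein–Walsh inequality, $|F_i|\le e^{ng_E}\le e^{\eta n}$ on $U$. After rescaling, Lemma 4.3 gives $\|W\|_U\ge e^{-C_q\eta n}$, and so
$$
\|WQ^n\|_U\ge e^{-(C_q+2)\eta n}. \tag{4.3}
$$

On the other hand, $W$ does not change if the entries $F_i^{(q)}$ are replaced by $D_qF_i$, since this is a row operation at each point. Cauchy's estimates and the continuity of $g_E$ give $|F_i^{(l)}|\le Ce^{n(g_E+\eta)}$ on $\Gamma$. Hence
$$
|WQ^n|\le Ce^{(q+1)\eta n}\sum_i|D_qF_i|\quad\text{on }\Gamma,
$$
and (4.2) yields $\|WQ^n\|_\mu\le Ce^{(q+1)\eta n-\varepsilon n}$. Now $WQ^n$ is a polynomial of degree at most $dn$, and $g_\Gamma\le g_E$. So (2.1) gives
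$$
\|WQ^n\|_U\le e^{(q+2)\eta n-\varepsilon n+o(n)}.
$$
For large $n$ this contradicts (4.3), and the claim is proved.

*Necessity.* Assume that $(k!\,s_k)^{1/k}\to\gamma^2$, and put $\Theta_n=\prod_{k<n}k!$. Let $F_1,\dots,F_n$ be orthonormal eigenvectors for $s_1,\dots,s_n$. Define
$$
G(x)=\det\big(D_qF_i(x_j)\big),\qquad H(y)=\det\big(F_i(y_j)\big)=V(y)\det\big(F_i[y_1,\dots,y_j]\big).
$$
By Andréief's identity and our assumption,
$$
\frac{\Theta_n}{n!}\int_{\Gamma^n}|G|^2\,d\mu^{\otimes n}=\Theta_n\,s_1\cdots s_n=\gamma^{n^2}e^{o(n^2)}. \tag{4.4}
$$
Bessel's inequality, (2.2), and Hadamard's inequality give
$$
\Theta_n|H(y)|^2\le e^{o(n^2)}|V(y)|^2,\qquad y\in(\Gamma_1)^n. \tag{4.5}
$$

For $x\in\Gamma$ and $\varrho\le1$, Cauchy's formula represents the functional $F\mapsto D_qF(x)$ by a measure on the circle $|y-x|=\varrho$ of total variation at most $C\varrho^{-q}$. If $|x-x'|\le\varrho/2$, it represents $F\mapsto D_qF(x)-D_qF(x')$ by a measure on the same circle of total variation at most $C_\varrho|x-x'|$. The determinant of $n$ such functionals applied to $F_1,\dots,F_n$ is the integral of $H$ against the product of the $n$ measures.

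Fix $0<\eta<1/3$ and put $\delta=e^{-\eta n}$. Given $x\in\Gamma^n$, let $Y$ be a maximal set of indices such that the points $x_j$, $j\in Y$, have mutual distances at least $\delta$. There are two cases.

If $|Y|<(1-\eta)n$, subtract from each column $j\notin Y$ of $G$ a column $i\in Y$ with $|x_i-x_j|<\delta$. Use a fixed $\varrho$ with $\operatorname{Cap}(\Gamma_\varrho)<\gamma e^{\eta^2/2}$. Then (4.5) gives, for large $n$,
$$
\Theta_n|G(x)|^2\le e^{o(n^2)}\delta^{2\eta n}\operatorname{Cap}(\Gamma_\varrho)^{n^2}\le\gamma^{n^2}e^{-\eta^2n^2}.
$$
These points therefore make a negligible contribution to (4.4).

If $|Y|\ge(1-\eta)n$, use $\varrho=\delta/n$. On the circles of integration, $|y_i-y_j|\le(1+2/n)|x_i-x_j|$ for $i,j\in Y$. There are at most $\eta n^2$ other pairs of indices. Hence, with $C$ independent of $\eta$,
$$
\Theta_n|G(x)|^2\le e^{C\eta n^2+o(n^2)}\big|V\big((x_j)_{j\in Y}\big)\big|^2 .
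$$
We sum over the at most $2^n$ sets $Y$ and use Heine's formula $\int|V|^2d\mu^{\otimes m}=m!\prod_{k<m}M_k$. Then (4.4) implies
$$
\max_{(1-\eta)n\le m\le n}\ \prod_{k<m}M_k\ge\gamma^{n^2}e^{-C\eta n^2-o(n^2)}. \tag{4.6}
$$

Multiplication by Chebyshev polynomials shows that $M_k\le M_j\|t_{k-j}\|_\Gamma^2$ for $k\ge j$. In particular $M_k\le\gamma^{2k}e^{o(k)}$. If $\mu$ were not regular, there would be $\varepsilon>0$ and infinitely many $j$ with $M_j\le\gamma^{2j}e^{-\varepsilon j}$. For $n=3j$ we have $m\ge2j$ in (4.6), so its left-hand side would be at most
$$
\gamma^{n^2}e^{C\eta n^2-\varepsilon n^2/9+o(n^2)}.
$$
This contradicts (4.6) if $\eta$ is small. ∎

## 5. Main results on eigenvalue clustering at Landau levels

Throughout this section $q\in\mathbb N_0$ is arbitrary. The first theorem applies to every real $\alpha$, since one may always take $K=\Sigma$.

**Theorem 5.1.** *Let $\alpha\in L^\infty(\Sigma)$ be real, let $K\supset\operatorname{supp}\alpha$ be admissible, and put $\omega_\pm=\omega_K(\{\pm\alpha>0\})$. Then*
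$$
\omega_\pm\le\liminf_{t\to0}\frac{N_\pm(t)}{L(t)}\le\limsup_{t\to0}\frac{N_\pm(t)}{L(t)}\le1-\omega_\mp. \tag{5.1}
$$
*In particular, if $\alpha\ne0$ a.e. on $\partial_eK$, then $N_\pm(t)/L(t)\to\omega_\pm$.*

*Proof.* Write $\omega=\omega_K$, and $\mu_j=b_j\omega$ on $\partial_eK$ for the measures in Proposition 2.5. Put $d_n^+(\delta)=d_n(\delta,b_1)$ and $d_n^-(\delta)=d_n(\delta,-b_2)$. Let $\varepsilon>0$. For large $n$ and $1/n\le\delta<1$, Propositions 2.5 and 4.2 give
$$
N_\pm(e^{-\varepsilon n}\tau_n)\ge d_n^\pm(\delta)-C\delta^{-2},\qquad N_\pm(e^{\varepsilon n}\tau_n)\le n-d_n^\mp(\delta)+C\delta^{-2}. \tag{5.2}
$$
The functions $b_j$ have the same sign as $\alpha$, and $|b_j|\ge c|\alpha|/\rho$. With $S_\pm=\{\pm\alpha>0\}$, Proposition 3.2 therefore gives
$$
\frac{d_n^\pm(\delta)}n\ge\omega_\pm-C\Big(\frac{\mathsf m_{S_\pm}(n^{-1/4})+n^{-1/5}}\delta+\omega(0<|\alpha|<C\delta\rho)\Big). \tag{5.3}
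$$
Take $\varepsilon=1$, let $n\to\infty$, and then let $\delta\to0$. Since $L(e^{\pm n}\tau_n)\sim n$ and the functions $N_\pm$ are monotone, (5.1) follows. If $\alpha\neq0$ a.e. on $\partial_eK$, then $\omega_++\omega_-=1$ by Lemma 2.3(ii). ∎

**Corollary 5.2.** *Let $\Sigma$ be a $C^{1,1}$-smooth Jordan curve and let $\alpha\in L^\infty(\Sigma)$ be real. The eigenvalues of $\mathsf A_\alpha$ accumulate to $\Lambda_q$ from above (from below) if and only if $\alpha$ is positive (negative, respectively) on a set of positive length.*

*Proof.* If $\pm\alpha>0$ on a set of positive length, then $\omega_\Sigma(\{\pm\alpha>0\})>0$ by Lemma 2.3(ii), and (5.1) applies. If $\pm\alpha\le0$ a.e., then $\pm\mu_j\le0$ for $j=1,2$, and $N_\pm$ is bounded by Proposition 2.5. ∎

If $\Sigma$ has several components, the "if" part remains true for subsets of the outer one. Inner components may be screened, as in [PR11] for bounded potentials. For instance, let $\Sigma$ bound an annulus, with $\alpha=1$ on the outer circle and $\alpha=-1$ on the inner one. Then $\mathfrak t_{\mu_1}\ge0$ on $\mathcal Z_h$ for small $h$ by Lemma 4.1, so there is no accumulation from below.

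We now extend the capacity formula to sign-changing $\alpha$.

**Theorem 5.3.** *Let $\alpha\in L^\infty(\Sigma)$ be real with admissible support $\Gamma$. Put $S=\{\alpha>0\}$ and $\omega_\pm=\omega_\Gamma(\{\pm\alpha>0\})$. Assume one of the following conditions.*

(a) *$\ln|\alpha|\in L^1(\omega_\Gamma)$ and $\mathsf m_S(h)=O(h^\kappa)$ for some $\kappa>0$.*

(b) *$1/\alpha\in L^\infty(\Sigma)$ and $\mathsf m_S(h)=o(1/|\ln h|)$.*

*Then for each sign with $\omega_\pm>0$ one has*
$$
\lim_{k\to\infty}\Big(k!\,|\lambda_k^\pm(q)-\Lambda_q|^{\omega_\pm}\Big)^{1/k}=\omega_\pm\,\frac B2\operatorname{Cap}(\Gamma)^2 .
$$

By Lemma 2.3(i), both conditions on $\mathsf m_S$ hold if $\alpha$ changes sign finitely often.

*Proof.* We use (5.2) and (5.3) with $K=\Gamma$. In both cases $\alpha\neq0$ holds $\omega$-a.e., so $\omega_++\omega_-=1$ and $\mathsf m_{S_-}=\mathsf m_{S_+}$.

In case (a) take $\delta=n^{-\theta}$ with $\theta=\min\{\kappa/8,1/10\}$. By Lemma 2.3(ii), $\ln(|\alpha|/\rho)\in L^1(\omega)$, and hence $\omega(|\alpha|<C\delta\rho)=o(1/\ln n)$. In case (b) the density $\rho$ is bounded, and we fix $\delta$ so small that the last term in (5.3) vanishes. In both cases we obtain, for every $\varepsilon>0$,
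$$
N_\pm(e^{-\varepsilon n}\tau_n)\ge\omega_\pm n-o\Big(\frac n{\ln n}\Big),\qquad N_\pm(e^{\varepsilon n}\tau_n)\le\omega_\pm n+o\Big(\frac n{\ln n}\Big).
$$

Consequently there are integers $n',n''=k/\omega_\pm+o(k/\ln k)$ such that
$$
e^{-\varepsilon n'}\tau_{n'}<|\lambda_k^\pm(q)-\Lambda_q|\le e^{\varepsilon n''}\tau_{n''}.
$$
Put $\gamma=\operatorname{Cap}(\Gamma)$. By Stirling's formula, $\ln\tau_n=-n\ln\frac n{e\gamma^2}+O(\ln n)$. Since $\varepsilon$ is arbitrary, it follows that
$$
\ln|\lambda_k^\pm(q)-\Lambda_q|=-\frac k{\omega_\pm}\ln\frac k{e\,\omega_\pm\gamma^2}+o(k). \tag{5.4}
$$
This is equivalent to the assertion. ∎

For $\alpha$ of one sign the answer is complete.

**Theorem 5.4.** *Let $\alpha\in L^\infty(\Sigma)$ satisfy $\pm\alpha\ge0$ and $\alpha\not\equiv0$, and let $\Gamma=\operatorname{supp}\alpha$. Then*
$$
\lim_{k\to\infty}\big(k!\,|\lambda_k^\pm(q)-\Lambda_q|\big)^{1/k}=\frac B2\operatorname{Cap}(\Gamma)^2
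$$
*holds if and only if the measure $|\alpha|\sigma$ is regular. In particular, the formula holds either for all $q$ or for none, and it holds whenever $\Gamma$ is admissible and $\alpha\ne0$ a.e. on $\Gamma$.*

*Proof.* The set $\Gamma$ has positive length, hence positive capacity. Let $s_k$ be the eigenvalues of $T_q(w|\alpha|\sigma)$. By Proposition 2.5 there is $\ell\in\mathbb N$ such that, for large $k$,
$$
\tfrac34s_{k+\ell}\le|\lambda_k^\pm(q)-\Lambda_q|\le\tfrac54s_{k-\ell}.
$$
The shift by $\ell$ does not affect the limit, and the factor $w$ does not affect regularity. So Theorem 4.4 gives the equivalence. The last assertion follows from Lemma 2.3(ii) and the criterion stated after Definition 2.1. ∎

The same proof applies to bounded, compactly supported potentials of one sign in place of $\alpha\delta_\Sigma$. It thus also extends the result of [FP] on higher Landau levels.

**Remark 5.5.** Regularity can fail even if $\Gamma=\Sigma$. On the unit circle choose increasing finite unions of closed arcs $E_j$ with dense union and $\operatorname{Cap}(E_j)<1/2$. Choose $n_j\uparrow\infty$ such that the Chebyshev polynomial of $E_j$ of degree $n_j$ is at most $2^{-n_j}$ on $E_j$. It is at most $2^{n_j}$ on the whole circle. For $\alpha=\sum_j16^{-n_j}\chi_{E_{j+1}}$ we get $M_{n_j}\le C4^{-n_j}$, so $\alpha\sigma$ is not regular.

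Finally we show that Theorems 5.1 and 5.3 cannot be extended to all $\alpha$.

**Proposition 5.6.** *Let $B=2$, let $\Sigma$ be the unit circle, and let $\omega_\pm=\omega_\Sigma(\{\pm\alpha>0\})$.*

(i) *There is $\alpha$ with values in $\{-1,0,1\}$, with $\operatorname{supp}\alpha=\Sigma$ and $\omega_++\omega_-<1$, such that $\liminf N_+/L=\omega_+$ and $\limsup N_+/L=1-\omega_-$. In particular, $N_+/L$ has no limit.*

(ii) *There is $\alpha$ with $|\alpha|=1$, $\omega_+>0$ and $\mathsf m_{\{\alpha>0\}}(h)=O(1/|\ln h|)$ for which (1.3) fails for $\lambda_k^+(q)$. Thus $o$ cannot be replaced by $O$ in Theorem 5.3(b).*

*Proof.* Here $\omega=\omega_\Sigma$ is normalized arc length.

(i) The functions with values in $\{-1,0,1\}$ form a complete metric space $\mathcal X\subset L^1(\omega)$. The trace map $\mathcal H^1_{\mathbf A}\to L^4(\Sigma)$ is bounded, so $\mathsf A_\alpha$ depends continuously on $\alpha\in\mathcal X$ in the norm resolvent sense. Let $O_j$ be the interior of the set of $\alpha$ such that
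$$
N_+(t)/L(t)>1-\omega_--1/j\quad\text{for some }t<e^{-j-1}.
$$
We show that $O_j$ is dense.

Let $\alpha\in\mathcal X$ be a step function and $J$ a short closed arc. Put $K_m=\operatorname{supp}\alpha\cup\{z:z^m\in J\}$, and let $\alpha_m$ equal $\alpha$ on $\operatorname{supp}\alpha$, $1$ on the rest of $K_m$, and $0$ elsewhere. Then $\|\alpha_m-\alpha\|_{L^1(\omega)}\le\omega(J)$.

Since $\operatorname{Cap}(K_m)\ge\operatorname{Cap}(J)^{1/m}\to1$, every weak limit of $\omega_{K_m}$ minimizes the energy on $\Sigma$. Hence $\omega_{K_m}\to\omega$ weakly, and $\omega_{K_m}(\{\alpha<0\})\to\omega_-$. By Theorem 5.1 with $K=K_m$, the quotient $N_+/L$ for $\alpha_m$ has a limit greater than $1-\omega_--1/j$ when $m$ is large.

Choose a small $t$ such that $\Lambda_q+t$ is not an eigenvalue of $\mathsf A_{\alpha_m}$. Under small perturbations of $\alpha_m$, the number $N_+(t)$ changes by at most $\dim\ker(\mathsf A_{\alpha_m}-\Lambda_q-B)$, which does not depend on $t$. Therefore $\alpha_m\in O_j$, and $O_j$ is dense.

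The same argument, with the value $-1$ on the added arcs, applies to the condition $N_+(t)/L(t)<\omega_++1/j$. Moreover, not vanishing identically on a given arc is an open and dense condition in $\mathcal X$. By Baire's theorem and (5.1), a dense set of $\alpha$ has full support and attains both bounds. This set meets the nonempty open set $\{\omega_++\omega_-<1\}$.

(ii) Take disjoint arcs $I_j$, $j\ge1$, with $\omega(I_j)=16^{-j}$, and cut $I_j$ into $m_j=2^{16^j}$ equal pieces. Let $\alpha=-1$ on the first quarter of every piece and $\alpha=1$ elsewhere. If $j$ is the largest index with $m_j\le h^{-1/2}$, then
$$
\mathsf m_{\{\alpha>0\}}(h)\le Cm_jh+C16^{-j}=O(1/|\ln h|).
$$

Now fix a large $j$ and put $n=m_j^{1/2}=m_{j-1}^8$. Let $\tilde\alpha$ be obtained from $\alpha$ by replacing it with its mean value $1/2$ on all $I_i$ with $i\ge j$. The function $\alpha-\tilde\alpha$ has a periodic primitive bounded by $Cn^{-2}$. Since $\|p'\|_\omega\le n\|p\|_\omega$ on $\mathcal P_n$, integration by parts gives
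$$
\Big|\int(\alpha-\tilde\alpha)|p|^2d\omega\Big|\le\frac Cn\|p\|_\omega^2,\qquad p\in\mathcal P_n .
$$
In the present case $b_1=a(\alpha-\frac14)$ with a constant $a>0$. With $\tilde b=a(\tilde\alpha-\frac14)$ and a small fixed $\delta$, we conclude that $d_n^+(\delta)\ge d_n(2\delta,\tilde b)$.

We have $|\tilde b|\ge a/4$. The set $\tilde S=\{\tilde b>0\}$ consists of at most $Cn^{1/8}$ arcs, so $\mathsf m_{\tilde S}(n^{-1/4})\le Cn^{-1/8}$. Furthermore,
$$
\omega(\tilde S)\ge\omega_++\tfrac14\,16^{-j}=\omega_++\frac{\ln2}{8\ln n}.
$$
Proposition 3.2 and (5.2) now show that, for every $\varepsilon>0$ and all large $j$,
$$
N_+(e^{-\varepsilon n}\tau_n)\ge k:=\Big\lfloor\omega_+n+\frac n{20\ln n}\Big\rfloor .
$$
Thus $\ln(\lambda_k^+(q)-\Lambda_q)>\ln\tau_n-\varepsilon n$. But (5.4) would give
$$
\ln(\lambda_k^+(q)-\Lambda_q)=\ln\tau_n-\frac n{20\,\omega_+}+o(n).
$$
This is impossible for $\varepsilon<1/20$. ∎

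## Appendix A. Proof of Lemma 4.3

The argument is modelled on H. Cartan's use of Wronskians in [Ca]. We need his minimum modulus theorem [Le, Chapter I, Theorem 11] in the following form. Let $f$ be holomorphic on $|z-a|\le2eR$, with $f(a)=1$ and $|f|\le M_0$. Then $|f|\ge M_0^{-C}$ on $|z-a|\le R$ outside a family of discs whose radii sum to at most $R/16$, where $C$ is an absolute constant.

Below, $C$ depends only on $q$, and constant factors are absorbed in powers of $M\ge2$. By Cauchy's estimates, all derivatives of the $F_i$ up to order $q$ are bounded by $M^C$ on $|z|\le5^{q+1}$. Put $W_j=W(F_0,\dots,F_j)$. We prove by induction that
$$
\max_{|z|\le5^j}|W_j|\ge M^{-C},\qquad j=0,\dots,q .
$$
For $j=0$ this follows from $F_0(z_0)=1$.

Let $j\ge1$, and let $|W_{j-1}(a)|\ge M^{-C}$ with $|a|\le5^{j-1}$. Apply the minimum modulus theorem to $W_{j-1}/W_{j-1}(a)$ with $R=4\cdot5^{j-1}$. It yields a circle $\mathcal C$ with centre $a$ and radius between $3\cdot5^{j-1}$ and $R$ on which $|W_{j-1}|\ge M^{-C}$. This circle surrounds the closed unit disc and lies in $|z|\le5^j$.

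Define holomorphic functions $c_0,\dots,c_{j-1}$ near $\mathcal C$ by the linear system
$$
\sum_{i<j}c_iF_i^{(l)}=F_j^{(l)},\qquad l=0,\dots,j-1 .
$$
Differentiation gives $\sum_ic_i'F_i^{(l)}=0$ for $l\le j-2$, and
$$
\sum_ic_i'F_i^{(j-1)}=F_j^{(j)}-\sum_ic_iF_i^{(j)}=\frac{W_j}{W_{j-1}} .
$$
By Cramer's rule, $|c_i'|\le M^C\|W_j\|_{\mathcal C}$ on $\mathcal C$. Fix $z_*\in\mathcal C$ and consider the entire function $\Phi=F_j-\sum_{i<j}c_i(z_*)F_i$. On $\mathcal C$ it equals $\sum_i(c_i-c_i(z_*))F_i$. Hence $|\Phi|\le M^C\|W_j\|_{\mathcal C}$ on $\mathcal C$, and by the maximum principle also at $z_0,\dots,z_j$.

The triangular matrix $(F_i(z_l))_{i,l\le j}$ has determinant one, and this determinant does not change when $F_j$ is replaced by $\Phi$. Expanding it along the last row gives $1\le M^C\|W_j\|_{\mathcal C}$, which completes the induction. ∎
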